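\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bQ}{\overline{\mathbb Q}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\bxi}{{\boldsymbol{\xi}}}
\newcommand{\bth}{{\boldsymbol{\theta}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bn}{{\boldsymbol{n}}}
\newcommand{\bfm}{{\boldsymbol{m}}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bb}{{\boldsymbol{b}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\covol}{\operatorname{covol}}

\numberwithin{equation}{section}
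\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}

\begin{document}

\title[Equidistribution for Lipschitz test functions]{Equidistribution of Galois orbits in the $N$-dimensional torus for Lipschitz test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative form of Bilu's theorem for Lipschitz test functions in every dimension. The error is at most a constant, depending only on the dimension, times the Lipschitz constant times $(h+\log(\Delta+1)/\Delta)^{1/2}$. Here $h$ is the height of the point and $\Delta$ is a higher rank version of its generalized degree. The bound holds over every number field, in the mean over the embeddings, with the same constant. In this generality its dependence on the height is optimal up to a constant factor.
\end{abstract}
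\maketitle

\section{Introduction}

Bilu \cite{bilu} proved that the Galois orbits of a strict sequence of points of an algebraic torus, with heights tending to zero, equidistribute on the compact subtorus. This paper concerns the rate of convergence in that theorem.

We first fix some notation. We write the coordinates of a point of $(\C^\times)^N$ as $z_j=e^{u_j+i\theta_j}$. This identifies $(\C^\times)^N$ with $\T^N\times\R^N$, where $\T=\R/2\pi\Z$, and we give this space its flat Riemannian distance. Let $\lambda$ be the Haar probability measure of $\T^N=\{\bu=0\}$, and let $\mu_S$ be the uniform probability measure on a finite set $S$. For $\bxi\in(\bQ^\times)^N$, let $\h(\bxi)$ be the sum of the absolute logarithmic Weil heights of its coordinates. For $\bn\in\Z^N$, put $\chi^\bn(\bxi)=\xi_1^{n_1}\cdots\xi_N^{n_N}$, and let $\|\bn\|$ be the $1$-norm. The \emph{generalized degree} of $\bxi$ over a number field $K\subset\bQ$ is
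\[
\D_K(\bxi)=\min_{\bn\ne0}\|\bn\|\,[K(\chi^\bn(\bxi)):K].
\]
D'Andrea, Narv\'aez-Clauss and Sombra introduced $\D=\D_\Q$ and proved the following.

\begin{teor}[{\cite[Theorem 1.2]{DNS}}]\label{thmDNS}
Let $F:(\C^\times)^N\to\R$ be a Lipschitz function whose restriction $F_0$ to $\T^N$ is of class $\mathscr C^{N+1}$. There is $c(F)>0$ such that, if $\h(\bxi)\le1$ and $S$ is the Galois orbit of $\bxi$, then
\begin{equation}\label{eqDNS}
\left|\int F\,d\mu_S-\int F\,d\lambda\right|\le c(F)\left(4\h(\bxi)+64\,\frac{\log(\D(\bxi)+1)}{\D(\bxi)}\right)^{\frac12}.
\end{equation}
\end{teor}

For $N=1$, the Lipschitz constant $\lip(F)$ alone controls $c(F)$, by a theorem of Favre and Rivera-Letelier \cite{FRL}. Whether this remains true for $N\ge2$ is asked in \cite{DNS}. Other one-dimensional estimates are due to Petsche \cite{Pet} and to Baker and Masser \cite{BM}. Amoroso and Plessis \cite{AP} treated subsets of $\bQ^\times$ that are not Galois stable, by averaging over embeddings. In dimension $N$, Carneiro and Das \cite{CD} relaxed the hypothesis on $F_0$ to $\sum_\bn|\widehat{F_0}(\bn)|\,\|\bn\|^{1/2}<\infty$. On the Sobolev scale this still requires more than $(N+1)/2$ derivatives. Yap \cite{Yap} obtained a bound for general canonical heights in terms of the $\mathscr C^3$-norm, valid outside a hypersurface that depends on the test function.

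We give a bound in terms of the Lipschitz constant in every dimension, with no logarithmic loss in the height. It involves all the quotient tori, and not only those of dimension one. Define the \emph{higher generalized degree} of $\bxi$ over $K$ by
\begin{equation}\label{defDelta}
\Delta_K(\bxi)=\min\Big(\|\bn_1\|\cdots\|\bn_r\|\,\big[K(\chi^{\bn_1}(\bxi),\dots,\chi^{\bn_r}(\bxi)):K\big]\Big)^{\frac1r},
\end{equation}
where the minimum is over $1\le r\le N$ and linearly independent $\bn_1,\dots,\bn_r\in\Z^N$. Clearly $\D_K(\bxi)^{1/N}\le\Delta_K(\bxi)\le\D_K(\bxi)$, and $\Delta_K(\xi)=[K(\xi):K]$ when $N=1$.

For an embedding $\sigma:K\to\C$, let $S_\sigma$ be the set of images of $\bxi$ under the extensions of $\sigma$ to $\bQ$. For $0<\gamma\le1$, put
\[
W_\gamma(\bxi,K)=\frac1{[K:\Q]}\sum_{\sigma}\ \sup_F\left|\int F\,d\mu_{S_\sigma}-\int F\,d\lambda\right|,
\]
where $F$ runs over the real functions on $(\C^\times)^N$ with $|F(z)-F(z')|\le\operatorname{dist}(z,z')^\gamma$. Thus $W_1(\bxi,\Q)$ is the Wasserstein distance between the Galois orbit of $\bxi$ and $\lambda$. Our main result is the following.

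\begin{teor}\label{main}
For every $N\ge1$ there is $C_N>0$ such that, for every number field $K$, every $\bxi\in(\bQ^\times)^N$ with $\h(\bxi)\le1$ and every $\frac12<\gamma\le1$,
\[
W_\gamma(\bxi,K)\le\frac{C_N}{(2\gamma-1)^2}\left(\h(\bxi)+\frac{\log(\Delta_K(\bxi)+1)}{\Delta_K(\bxi)}\right)^{\frac12}.
\]
\end{teor}

For $N=1$, $K=\Q$ and $\gamma=1$, this has the same form as the bound of Favre and Rivera-Letelier. The constant must depend on $N$, as $\bxi=(1,\dots,1)$ shows. The next result describes how sharp the rest of the statement is.

\begin{teor}\label{sharp}
There is an absolute constant $c>0$ such that the following holds for every $N\ge1$.
\begin{enumerate}
\item For all $0<\varepsilon\le1$ and $d_0\ge1$, there are a real quadratic field $K$ and a point $\bxi$ with $\h(\bxi)\le\varepsilon$, $\Delta_K(\bxi)\ge d_0$ and $W_1(\bxi,K)\ge c\,\varepsilon^{1/2}$.
\item For every odd $d\ge 3$, there are $K$ and $\bxi$ with $\h(\bxi)=0$, $\Delta_K(\bxi)=d$ and $W_1(\bxi,K)\ge c\,d^{-1/2}$.
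\item Theorem \ref{main} fails for $\gamma<\frac12$, whatever the constant.
\item If $N\ge3$, Theorem \ref{main} fails with $\D_K$ in place of $\Delta_K$.
\end{enumerate}
\end{teor}

Over $\Q$, we obtain the following answer to the question in \cite{DNS}.

\begin{cor}\label{corQ}
There are $C'_N,A_N>0$ such that, for every Lipschitz function $F$ and every $\bxi\in(\bQ^\times)^N$ with $\h(\bxi)\le1$ and Galois orbit $S$:
\begin{enumerate}
\item $\displaystyle\left|\int F\,d\mu_S-\int F\,d\lambda\right|\le C'_N\lip(F)\left(\h(\bxi)+\frac{\log(\D(\bxi)+1)}{\D(\bxi)^{1/N}}\right)^{\frac12}$;
\item inequality \eqref{eqDNS} holds with $c(F)=C'_N\lip(F)$ if $\Delta_\Q(\bxi)=\D(\bxi)$ or if $\h(\bxi)\ge\log(\Delta_\Q(\bxi)+1)/\Delta_\Q(\bxi)$;
\item in all cases, \eqref{eqDNS} holds with $C'_N\lip(F)\log(3/x)^{A_N}$ in place of $c(F)$, where $x=\h(\bxi)+1/\D(\bxi)$.
\end{enumerate}
\end{cor}

We do not know whether the logarithmic factor in (3) can be removed for the points not covered by (2). By Theorem \ref{sharp}(4), a proof would have to use properties of $\Q$ that do not hold uniformly in number fields.

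The proofs in \cite{DNS,CD} estimate the Fourier coefficients of the orbit one at a time, and summing these estimates costs derivatives. We estimate many coefficients at once. We first pass a curve $X$ of controlled degree through a large number of conjugates of the point. For each character $\chi^\bfm$, these conjugates are close to the normalized pull-back to $X$ of the Haar measure of the circle. This step combines the variational method of \cite{SUZ,Aut} with the regularization by small circles of \cite{FRL}. We then let $\bfm$ vary. The $\bn$-th Fourier coefficient of the pull-back, suitably defined, does not change when $\bfm$ moves in the direction $\bn$, whereas the total mass does. Averaging over $\bfm$ turns this difference into the required bound. As in \cite{AP}, the uniformity in $K$ comes from the absolute Siegel lemma.

Section \ref{secprelim} collects preliminaries. Theorem \ref{main} and Corollary \ref{corQ} are proved in Section \ref{secproof}. Appendix \ref{appCI} proves a geometric statement needed to construct $X$, and Appendix \ref{appsharp} proves Theorem \ref{sharp}.

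\section{Preliminaries}\label{secprelim}

Throughout, $1\le r\le N$, and the constants implied by $\ll$, $\asymp$ and $O$ depend only on $N$. We write $\mu(f)=\int f\,d\mu$ and $x^+=\max(x,0)$. The symbols $\E_\sigma$ and $\E_\tau$ denote the mean over the complex embeddings of a number field.

\subsection{Fourier analysis}
Let $\Omega\subset\Z^r$ be finite, and let $\nu$ be a linear functional on the trigonometric polynomials $f=\sum_{\bn\in\Omega}\widehat f(\bn)e^{i\bn\cdot\bth}$. We denote by $\|\nu\|_\Omega$ the supremum of $|\nu(f)|$ over those $f$ with $\|f\|_\infty\le1$.

If $\psi$ is smooth with compact support on $\R^r$, and $\ell:\R^r\to\R^r$ is linear, then
\begin{equation}\label{mult}
\Big\|\sum_\bn\psi(\ell(\bn))\widehat f(\bn)e^{i\bn\cdot\bth}\Big\|_\infty\le\|\widehat\psi\|_{L^1}\|f\|_\infty .
\end{equation}
Indeed, Fourier inversion expresses the sum as an integral of translates of $f$ against $\widehat\psi$.

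Given a seminorm $D$ on $\R^r$ and numbers $R\ge1$ and $\kappa>0$, put
\begin{align*}
\Omega(R)&=\{\bn\in\Z^r:\|\bn\|\le R,\ D(\bn)>0\},\\
\Omega(R,\kappa)&=\{\bn\in\Z^r:\|\bn\|\le R,\ \kappa R/(4r)\le D(\bn)\le\kappa R\}.
\end{align*}

\begin{lemma}\label{sectors}
There is a set $\mathcal K$ of $O(\log(R+1))$ positive numbers such that $\|\nu\|_{\Omega(R)}\ll\sum_{\kappa\in\mathcal K}\|\nu\|_{\Omega(R,\kappa)}$ for every $\nu$.
\end{lemma}

\begin{proof}
By John's theorem there is a linear map $\ell$ with $D\le|\ell|\le\sqrt r\,D$, where $|\cdot|$ is the Euclidean norm. Fix a smooth $\psi$ supported in $\{\frac12\le|x|\le2\}$ with $\sum_{j\in\Z}\psi(2^{-j}x)=1$ for $x\ne0$. By \eqref{mult}, the multipliers $\psi(2^{-j}\ell(\bn))$ split any $f$ with frequencies in $\Omega(R)$ into pieces of norm $O(\|f\|_\infty)$. The $j$-th piece has frequencies in $\Omega(R,2^{j+1}/R)$.

It remains to count the indices $j$ that occur. Order $\Omega(R)$ by increasing $|\ell|$, and let $\bn_1,\bn_2,\dots$ be the at most $r$ elements that are not in the span of their predecessors. Any $\bn\in\Omega(R)$ is a linear combination of $\bn_1,\dots,\bn_i$ for some $i$ with $|\ell(\bn_i)|\le|\ell(\bn)|$. By Cramer's rule the coefficients are at most $R^r$ in absolute value, so $|\ell(\bn)|\le rR^r|\ell(\bn_i)|$. Hence $O(\log(R+1))$ indices occur.
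\end{proof}

\subsection{Potential theory on curves}\label{seccurves}
On a compact Riemann surface, we normalize $dd^c$ so that locally $dd^c\log|t|$ is the unit mass at $t=0$. The Dirichlet energy is $\Dir(\phi)=\frac1{2\pi}\int|\nabla\phi|^2$. If $g$ is Lipschitz, $dd^cg$ is a measure, and $\phi$ is continuous of finite energy, then
\begin{equation}\label{CS}
\Big|\int\phi\,dd^cg\Big|=\frac1{2\pi}\Big|\int\nabla\phi\cdot\nabla g\Big|\le\Dir(\phi)^{\frac12}\Dir(g)^{\frac12}.
\end{equation}

Let $X$ be an irreducible algebraic curve in $(\C^\times)^r$, with coordinates $y_j=e^{u_j+i\theta_j}$, and let $\widetilde X$ be its smooth projective model. For $p\in\widetilde X$, put $\bv_p=(-\operatorname{ord}_py_j)_j$. Since $\sum_p\bv_p=0$, the function
\[
D(\bfm)=\sum_p(\bfm\cdot\bv_p)^+
\]
is a nonzero seminorm on $\R^r$. For integral $\bfm$ it is the degree of $\chi^\bfm:\widetilde X\to\mathbb P^1$. In particular, $D(\bfm)\le\|\bfm\|\deg X$.

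Let $\bfm\in\Q^r$ with $D(\bfm)>0$, and choose an integer $k\ge1$ with $k\bfm\in\Z^r$. We define $\lambda_\bfm$ as $1/k$ times the pull-back by $\chi^{k\bfm}$ of the Haar probability measure $\lambda_{S^1}$ of the unit circle. It does not depend on $k$, and it has mass $D(\bfm)$. Pulling back from $\mathbb P^1$ also gives
\begin{equation}\label{radial}
\frac1{2\pi}\int_{\widetilde X}w(\bfm\cdot\bu)\,|\nabla(\bfm\cdot\bu)|^2=D(\bfm)\int_\R w(x)\,dx
\end{equation}
for every measurable $w\ge0$. Moreover $|\nabla(\bfm\cdot\bth)|=|\nabla(\bfm\cdot\bu)|$, by the Cauchy--Riemann equations.

\begin{lemma}\label{shear}
Let $\bn\in\Z^r$ with $D(\bn)>0$. The function
\[
c_\bn(\bfm)=\int e^{i\bn\cdot\bth-|\bn\cdot\bu|}\,d\lambda_\bfm
\]
extends continuously to $\R^r$, and $c_\bn(\bfm+x\bn)=c_\bn(\bfm)$ for all $\bfm\in\R^r$ and $x\in\R$.
\end{lemma}

\begin{proof}
The function $e^{i\theta-|u|}$ is Lipschitz on $\mathbb P^1(\C)$, vanishes at $0$ and $\infty$, and its $dd^c$ is $-2e^{i\theta}\lambda_{S^1}$. Its pull-back $g$ by $\chi^\bn$ is the integrand above, and $dd^cg=-2\chi^\bn\lambda_\bn$. We also have
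\[
dd^c(\bfm\cdot\bu)^+=\lambda_\bfm-\sum_p(\bfm\cdot\bv_p)^+\delta_p .
\]
The function $\bu$ has logarithmic singularities, so its gradient is integrable and $\bu$ is $\lambda_\bn$-integrable. Integrating by parts twice gives
\[
c_\bn(\bfm)=\sum_p(\bfm\cdot\bv_p)^+g(p)-2\int(\bfm\cdot\bu)^+\chi^\bn\,d\lambda_\bn .
\]
The right-hand side is continuous on $\R^r$. It is invariant under translation by $x\bn$, because $g(p)=0$ unless $\bn\cdot\bv_p=0$, and $\bn\cdot\bu=0$ almost everywhere for $\lambda_\bn$.
\end{proof}

\subsection{Small vectors and small sections}
For a place $v$ of a number field $E$, let $|\cdot|_v$ extend the usual absolute value on $\Q$, and put $n_v=[E_v:\Q_v]/[E:\Q]$. The height of a nonzero vector, polynomial or linear equation is the projective Weil height of its coefficients.

We use two consequences of the work of Zhang. The first is the absolute Siegel lemma \cite[Lemme 4.7]{DP}, combined with Hadamard's inequality.

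\begin{teor}\label{siegel}
A subspace of $\bQ^M$ of dimension $q\ge1$, defined by $M-q$ equations of height at most $h_0$, contains a nonzero vector of height at most $\frac{M-q}q\left(h_0+\frac12\log M\right)+\frac12\log q+1$.
\end{teor}

The second is the arithmetic Hilbert--Samuel theorem \cite[Theorem 1.4]{Zha}, combined with Minkowski's theorem. We state it for $\pi^*\mathcal O(1)$ on the normalization of $\mathbb P^1_{\mathcal O_E}$ in the function field of a curve, with the canonical metric multiplied by $e^{-g_\tau}$.

\begin{teor}\label{HS}
Let $\widetilde X$ be a smooth, projective, geometrically irreducible curve over a number field $E$, and let $\pi\in E(\widetilde X)$ have degree $d\ge1$. For $\tau:E\to\C$, let $g_\tau$ be continuous real functions on $\widetilde X_\tau(\C)$, compatible with complex conjugation, such that $\pi^*\lambda_{S^1}+dd^cg_\tau\ge0$. Put
\[
a=\frac1{2d}\,\E_\tau\int g_\tau\,(2\pi^*\lambda_{S^1}+dd^cg_\tau).
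\]
For every $\epsilon>0$ there are an integer $\ell\ge1$ and a nonzero $P\in E(\widetilde X)$ such that $|P|_v\le\max(1,|\pi|_v)^\ell$ on $\widetilde X(\C_v)$ for every finite $v$, and
\[
\log|P|\le\ell\,(\log^+|\pi|+g_\tau-a+\epsilon)\quad\text{on }\widetilde X_\tau(\C)\text{ for every }\tau .
\]
\end{teor}

We also need a standard normalization.

\begin{lemma}\label{scale}
A nonzero vector in $\bQ^M$ of height $h_0$ has a nonzero multiple whose entries are algebraic integers with all conjugates of modulus at most $e^{h_0+1}$.
\end{lemma}

\begin{proof}
Pass to a number field in which the entries generate a principal ideal, and divide by a generator. The resulting vector $x$ is integral and satisfies $\E_\tau\log\|\tau x\|_\infty=h_0$. By Dirichlet's unit theorem there are a unit $\eta$ and $k\ge1$ such that $\frac1k\log|\tau\eta|$ is within $1$ of $h_0-\log\|\tau x\|_\infty$ for all $\tau$. Take $\eta^{1/k}x$.
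\end{proof}

\subsection{The higher generalized degree}
The next lemma shows that equidistribution forces $\Delta_K$ to be large.

\begin{lemma}\label{lower}
For $0<\gamma\le1$ we have $W_\gamma(\bxi,K)\ge\frac12\Delta_K(\bxi)^{-\gamma}$.
\end{lemma}

\begin{proof}
Let $\bn_1,\dots,\bn_r$ attain the minimum $\Delta$ in \eqref{defDelta}, and let $d$ be the corresponding field degree. The arguments of the points of $S_\sigma$ lie in a union $Z$ of $d$ fibres of the surjection $\T^N\to\T^r$, $\bth\mapsto(\bn_j\cdot\bth)_j$. The $\Delta^{-1}$-neighbourhood of $Z$ has measure at most $d\prod_j(\|\bn_j\|/\pi\Delta)=\pi^{-r}<\frac12$. Take $F=\operatorname{dist}(\bth,Z)^\gamma$.
\end{proof}

The following comparison is used only for Corollary \ref{corQ}(3). It rests on Delsinne's relative version \cite{Del} of a theorem of Amoroso and David \cite{AD}: for each $k$ there are $c,A>0$ such that multiplicatively independent $\alpha_1,\dots,\alpha_k\in\bQ^\times$ satisfy
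\[
\h(\alpha_1)\cdots\h(\alpha_k)\ge c\,d_{\rm ab}^{-1}\log(3d_{\rm ab})^{-A},\qquad d_{\rm ab}=[\Q^{\rm ab}(\alpha_1,\dots,\alpha_k):\Q^{\rm ab}].
\]

\begin{lemma}\label{compare}
Let $\h(\bxi)\le1$, $\Delta=\Delta_\Q(\bxi)$ and $x=\h(\bxi)+1/\D(\bxi)$. Then $\log(\Delta+1)/\Delta\ll x\log(3/x)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the lattice spanned by $r$ vectors attaining the minimum in \eqref{defDelta}, and let $d$ be the corresponding field degree. Then $d\covol\Lambda\le\Delta^r$. Let $\Lambda_0$ consist of the $\bn\in\Lambda$ for which $\chi^\bn(\bxi)$ is a root of unity. Denote its rank by $r-k$, and let $q$ be the order of the group formed by these roots of unity.

The function $\bn\mapsto\h(\chi^\bn(\bxi))$ extends to a seminorm that vanishes on $\Lambda_0$ and is at most $\|\bn\|\h(\bxi)$. Minkowski's second theorem for $\Lambda/\Lambda_0$ and Delsinne's theorem give
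\[
1\ll x^k\,\frac{\covol\Lambda}{\covol\Lambda_0}\,\frac d{\varphi(q)}\log(3d)^{O(1)} .
\]
The $\bn\in\Lambda_0$ with $\chi^\bn(\bxi)=1$ form a subgroup of index $q$, so Minkowski's first theorem gives $\D(\bxi)^{r-k}\ll q\covol\Lambda_0$. These two inequalities are trivial for $k=0$ and $k=r$, respectively. Since $q/\varphi(q)\ll\log(3d)$, they imply $1/\Delta\ll x\log(3\Delta)^{O(1)}$. This proves the claim if $\Delta\le x^{-2}$. Otherwise $\log(\Delta+1)/\Delta\ll\Delta^{-1/2}\le x$.
\end{proof}

\section{Proof of the main result}\label{secproof}

Fix $K$ and $\bxi$, and write
\[
h=\h(\bxi),\qquad\Delta=\Delta_K(\bxi),\qquad H=h+\frac{\log(\Delta+1)}\Delta .
\]
Let $\nu_\sigma$ be the image of $\mu_{S_\sigma}$ on $\T^N$, and put $B(R)=\{\bn\in\Z^N:0<\|\bn\|\le R\}$. We will deduce Theorem \ref{main} from the following estimate.

\begin{teor}\label{key}
For every $R\ge1$ we have $\E_\sigma\|\nu_\sigma\|_{B(R)}\ll(RH)^{1/2}\log(R+1)$.
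\end{teor}

The proof descends along a chain of subgroups of $\Z^N$. Fix a subgroup $\Lambda$ of rank $r\ge1$ and a reduced basis $\bb_1,\dots,\bb_r$ of it. With $w_j=\|\bb_j\|$, we have
\begin{equation}\label{reduced}
\sum_j|k_j|w_j\ll\Big\|\sum_jk_j\bb_j\Big\|\qquad(k_1,\dots,k_r\in\Z).
\end{equation}
Let $\Sigma$ be the set of $y\in(\bQ^\times)^r$ such that $(y_j^{w_j})_j$ is conjugate over $K$ to $(\chi^{\bb_j}(\bxi))_j$. Then $\#\Sigma\ge\Delta^r$, and every coordinate of a point of $\Sigma$ has height at most $h$.

Let $\Gamma$ be the group generated by $\gal(\bQ/K)$ and the multiplications of each $y_j$ by the $w_j$-th roots of unity. It acts transitively on $\Sigma$. It also acts semilinearly on $\bQ[y_1,\dots,y_r]$, preserving degrees and heights, with ring of invariants $K[y_1^{w_1},\dots,y_r^{w_r}]$.

Let $\mathcal P_L$ be the space of polynomials of degree at most $L$, and let $I_L$ be the subspace of those vanishing on $\Sigma$. For $Z\subset\bQ^r$, let $\Hi_Z(L)$ be the dimension of the space of restrictions of $\mathcal P_L$ to $Z$. The next statement is proved in Appendix \ref{appCI}.

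\begin{prop}\label{CI}
There are integers $1\le\delta_1\le\dots\le\delta_r$ with $\delta_1\cdots\delta_r\ll\#\Sigma$, and $\Gamma$-invariant polynomials $G_i\in I_{\delta_i}$ whose differentials are linearly independent at every point of $\Sigma$.
\end{prop}

Put $\delta=\delta_r$. B\'ezout's inequality gives $\delta^r\ge\#\Sigma\ge\Delta^r$. Since $\log(x+1)/x$ is decreasing,
\begin{equation}\label{deltaH}
\delta h+\log(\delta+1)\le\delta H,\qquad\text{and in particular}\quad1/\delta\ll H .
\end{equation}
We first replace the $G_i$ by polynomials with small coefficients.

\begin{lemma}\label{smalleq}
There are $F_i\in I_{2\delta_i}$, $1\le i\le r$, whose differentials are linearly independent at every point of $\Sigma$, and whose coefficients are algebraic integers with all conjugates of modulus at most $e^{O(\delta H)}$.
\end{lemma}

\begin{proof}
Let $U_i$ be the span of the elements of $I_{2\delta_i}$ of height at most $C\delta H$, for a large constant $C$. It is stable under $\Gamma$. We claim that $dU_i(s)=\{dF(s):F\in U_i\}$ has dimension at least $i$ for every $s\in\Sigma$.

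Suppose not. Then for some $l\le i$ we have $dG_l(s)\notin dU_i(s)$ at one point $s\in\Sigma$, and hence at all of them. Put
\[
I'=\{F\in I_{2\delta_i}:dF(s)\in dU_i(s)\text{ for all }s\in\Sigma\}\supset U_i .
\]
For $A\in\mathcal P_{\delta_i}$, the product $AG_l$ lies in $I'$ only if $A$ vanishes on $\Sigma$. Therefore
\[
q:=\dim(I_{2\delta_i}/I')\ge\Hi_\Sigma(\delta_i)\ge2^{-r}\Hi_\Sigma(2\delta_i).
\]
For the last inequality, note that the standard monomials of the ideal of $\Sigma$ for a graded order are closed under taking divisors, and halve their exponents, rounding down.

Choose monomials forming a basis of $\mathcal P_{2\delta_i}/I'$. In their span, the polynomials vanishing on $\Sigma$ form a subspace of dimension $q$ that meets $I'$ trivially. It is defined by $\Hi_\Sigma(2\delta_i)\le2^rq$ equations of height at most $2r\delta h$, in at most $(2\delta+1)^r$ unknowns. By Theorem \ref{siegel} and \eqref{deltaH}, it contains a nonzero element of height $O(\delta H)$, with a constant independent of $C$. For $C$ large this element lies in $U_i\subset I'$, a contradiction.

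By the claim, the tuples in $U_1\times\dots\times U_r$ with independent differentials at a given $s\in\Sigma$ form a nonempty Zariski open set. The intersection of these finitely many open sets is nonempty. Choose a basis of each $U_i$ made of elements of height at most $C\delta H$, normalized as in Lemma \ref{scale}. The linear combinations of this basis whose coefficients are roots of unity are Zariski dense in $U_i$, and they satisfy the required bound.
\end{proof}

Each point of $\Sigma$ lies on exactly one component of $\{F_1=\dots=F_{r-1}=0\}\subset(\bQ^\times)^r$, and that component is a curve. By B\'ezout's inequality, the degrees of these curves add up to at most $2^{r-1}\delta_1\cdots\delta_{r-1}\ll\#\Sigma/\delta$. So we can fix one of them, $X$, such that $T=\Sigma\cap X$ satisfies
\begin{equation}\label{manypoints}
\#T\gg\delta\deg X .
\end{equation}
Let $E\supset K$ be a number field over which $X$, the $F_i$ and the points of $\Sigma$ are defined. We apply \S\ref{seccurves} to $X_\tau$ for each $\tau:E\to\C$. The seminorm $D$ does not depend on $\tau$.

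\begin{lemma}\label{discs}
For each $s\in T$ there are series $x_1,\dots,x_r\in tE[[t]]$, one of them equal to $t$, and radii $0<\rho_{s,v}\le1$ indexed by the places of $E$, almost all equal to $1$, such that:
\begin{enumerate}
\item on the disc $|t|_v<\rho_{s,v}$ the series converge and satisfy $|x_j(t)|_v<\varepsilon_v$, where $\varepsilon_v=1$ if $v$ is finite and $\varepsilon_v=1/(2\delta)$ otherwise;
\item the map $\psi_s(t)=(s_j(1+x_j(t)))_j$ sends this disc into the smooth locus of $X$;
\item $\sum_vn_v\log(1/\rho_{s,v})\ll\delta H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l<r$, put $P_l(x)=F_l(s_1(1+x_1),\dots,s_r(1+x_r))$. After renumbering the variables, $J=\det(\partial P_l/\partial x_j(0))_{l,j<r}$ is nonzero. Let $x(t)$ be the formal solution of $P_1=\dots=P_{r-1}=0$ with $x(0)=0$ and $x_r=t$.

Put $M_v=\max(1,|s_1|_v,\dots,|s_r|_v)^{2\delta}$ for finite $v$. For infinite $v$, multiply this by $e^{C\delta H}$ with $C$ a large constant. Divide each $P_l(\varepsilon_vx)$ by a scalar of absolute value $M_v$. The resulting polynomials have coefficients of absolute value at most $1$, and for infinite $v$ these absolute values add up to at most $1$. Write the rescaled system as
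\[
Ax'+bt+Q(x',t)=0,\qquad x'=(x_1,\dots,x_{r-1}),
\]
where $Q$ vanishes to order two. Then $j_v:=|\det A|_v=|J|_v(\varepsilon_v/M_v)^{r-1}\le1$.

Consider the map $x'\mapsto-A^{-1}(bt+Q(x',t))$. If $v$ is finite, then $A^{-1}$ has norm at most $1/j_v$. So for any $\beta<1$ and $|t|_v\le\beta j_v^2$, the map is a contraction of the polydisc of radius $\beta j_v$ into itself. If $v$ is infinite, then $A^{-1}$ has norm $O(1/j_v)$. The same conclusion then holds for $|t|_v\le cj_v^2$ and radius $c'j_v$, with suitably small constants $c,c'$. In both cases the fixed point is analytic in $t$, and the Jacobian minor does not vanish there.

Thus (1) and (2) hold with $\rho_{s,v}=j_v^2$ for finite $v$ and $\rho_{s,v}=c\,\varepsilon_vj_v^2$ for infinite $v$. Part (3) follows from the product formula for $J$ and from \eqref{deltaH}.
\end{proof}

Let $\tau:E\to\C$ induce the place $v$. We denote by $\mu'_\tau$ the mean over $s\in T$ of the images under $\psi_s$ of the uniform probability measures on the circles $|t|=\rho_{s,v}/2$. It is a probability measure on $\widetilde X_\tau(\C)$.

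\begin{prop}\label{energy}
Let $\bfm\in\Q^r$ with $D(\bfm)>0$. There are numbers $e_\tau\ge0$ with $\E_\tau e_\tau^2\ll D(\bfm)\|\bfm\|H$ such that
\[
|\lambda_\bfm(\phi)-D(\bfm)\mu'_\tau(\phi)|\le e_\tau\Dir(\phi)^{\frac12}
\]
for every continuous function $\phi$ of finite energy on $\widetilde X_\tau(\C)$.
\end{prop}

\begin{proof}
By homogeneity we may assume that $\bfm\in\Z^r$. Put $\pi=\chi^\bfm$ and $d=D(\bfm)$. Let $g_\tau$ be the solution of
\[
dd^cg_\tau=d\cdot\mu'_\tau-\lambda_\bfm,\qquad\lambda_\bfm(g_\tau)=0 .
\]
Locally, $g_\tau$ is a harmonic function plus a linear combination of functions $\log^+|f|$ with $f$ holomorphic. So it is Lipschitz, and by \eqref{CS} we may take $e_\tau^2=\Dir(g_\tau)$. We have $\mu'_\tau(g_\tau)=-e_\tau^2/d$. Theorem \ref{HS} applies with $a=-\E_\tau e_\tau^2/(2d)$, and for any $\epsilon>0$ it provides $\ell$ and $P$.

For $s\in T$, write $P(\psi_s(t))=c_st^{k_s}+\cdots$ with $c_s\in E^\times$. Since $P$ has at most $\ell d$ poles, $\sum_sk_s\le\ell d$. By Lemma \ref{discs}(2), $P\circ\psi_s$ is analytic on each of the discs. At a finite place, $|\pi\circ\psi_s|_v$ is constant on the disc, so Cauchy's inequality gives
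\[
\log|c_s|_v+k_s\log\rho_{s,v}\le\ell\log^+|\pi(s)|_v .
\]
At an infinite place, Jensen's formula bounds $\log|c_s|_v+k_s\log(\rho_{s,v}/2)$ by the mean of $\log|P\circ\psi_s|$ on the circle $|t|=\rho_{s,v}/2$. On this circle, $\log^+|\pi\circ\psi_s|\le\log^+|\pi(s)|_v+\|\bfm\|/\delta$.

Sum over $v$ with the weights $n_v$, and take the mean over $s\in T$. The product formula, Lemma \ref{discs}(3) and the bound $\h(\pi(s))\le\|\bfm\|h$ give
\[
0\le O\Big(\frac{\ell d\,\delta H}{\#T}\Big)+\ell\Big(\|\bfm\|h+\frac{\|\bfm\|}\delta-\frac{\E_\tau e_\tau^2}{2d}+\epsilon\Big).
\]
By \eqref{manypoints} we have $d\delta/\#T\ll\|\bfm\|$. The result follows from \eqref{deltaH} on letting $\epsilon\to0$.
\end{proof}

Let $\nu_{T,\tau}$ be the image of $\mu_{\tau T}$ on $\T^r$. We now combine the estimates for the different characters.

\begin{prop}\label{sector}
For all $R\ge1$ and $\kappa>0$ we have $\E_\tau\|\nu_{T,\tau}\|_{\Omega(R,\kappa)}\ll(RH)^{1/2}$.
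\end{prop}

\begin{proof}
Write $\Omega=\Omega(R,\kappa)$. By John's theorem and a small perturbation, there is a basis $\ba_1,\dots,\ba_r$ of $\Q^r$ with all $D(\ba_j)>0$ such that
\[
\|\bfm\|+\frac{D(\bfm)}\kappa\asymp|\bfm|:=\Big(\sum_jm_j^2\Big)^{\frac12}\qquad\text{for }\bfm=\sum_jm_j\ba_j .
\]
In this proof, the coordinates $m_j$ and $n_j$ of vectors refer to this basis. We have $\|\ba_j\|\ll1$ and $D(\ba_j)\ll\kappa$. Moreover,
\begin{equation}\label{insector}
|\bn|\asymp R\quad\text{and}\quad D(\bn)\asymp\kappa|\bn|\qquad(\bn\in\Omega).
\end{equation}
For $\bfm\in\R^r$, define $\Phi_{\bfm,\tau}(f)=\sum_{\bn\in\Omega}\widehat f(\bn)c_\bn(\bfm)$, with $c_\bn$ as in Lemma \ref{shear} for the curve $X_\tau$.

\emph{Step 1.} We show that
\begin{equation}\label{step1}
\E_\tau\|\Phi_{\bfm,\tau}-D(\bfm)\nu_{T,\tau}\|_\Omega\ll\kappa|\bfm|(RH)^{\frac12}\qquad(\bfm\in\R^r).
\end{equation}
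By continuity we may assume that $\bfm$ is rational and $D(\bfm)>0$. Let $f$ have frequencies in $\Omega$ and satisfy $\|f\|_\infty\le1$. Then $\Phi_{\bfm,\tau}(f)=\lambda_\bfm(\widetilde f)$, where
\[
\widetilde f(\bth,\bu)=\sum_\bn\widehat f(\bn)e^{i\bn\cdot\bth-|\bn\cdot\bu|}=\int_\R f(\bth+x\bu)\frac{dx}{\pi(1+x^2)} .
\]
Put $\Theta_j=\ba_j\cdot\bth$ and $U_j=\ba_j\cdot\bu$. Since $\bn\cdot\bth=\sum_jn_j\Theta_j$, Bernstein's inequality gives $|\partial f/\partial\Theta_j|\ll R$. Consider the continuous functions on $\widetilde X_\tau(\C)$
\[
\phi=f(\bth)\prod_j(1-R|U_j|)^+,\qquad\omega=\sum_j\min(1,R|U_j|)^{\frac23}.
\]
We have $|f(\bth+x\bu)-f(\bth)|\ll(1+|x|^{2/3})\,\omega$, and so
\[
|\widetilde f-\phi|\ll\omega,\qquad|f(\bth)-\phi|\ll\omega .
\]
The function $\phi$ is supported where all $|U_j|\le1/R$, and there $|\nabla\phi|^2\ll R^2\sum_j|\nabla U_j|^2$. The derivative of $\min(1,|x|)^{2/3}$ is square integrable. Hence \eqref{radial} gives
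\[
\Dir(\phi)+\Dir(\omega)\ll R\sum_jD(\ba_j)\ll R\kappa .
\]
Applying Proposition \ref{energy} to $\phi$ and to $\omega$, we obtain
\[
|\lambda_\bfm(\widetilde f)-D(\bfm)\mu'_\tau(f)|\ll e_\tau(R\kappa)^{\frac12}+D(\bfm)\mu'_\tau(\omega).
\]
The right-hand side does not depend on $f$. Here $D(\bfm)\ll\kappa|\bfm|$ and $\E_\tau e_\tau\ll|\bfm|(\kappa H)^{1/2}$.

On the circle attached to $s\in T$, the functions $U_j$ and $\Theta_j$ differ by $O(1/\delta)$ from their values at $\tau s$. So $\E_\tau\mu'_\tau(|U_j|)\ll h+1/\delta\ll H$. Since $\omega\le\sum_j(R|U_j|)^{1/2}$, this gives $\E_\tau\mu'_\tau(\omega)\ll(RH)^{1/2}$. For the same reason,
\[
|\mu'_\tau(f)-\nu_{T,\tau}(f)|\ll\min(1,R/\delta)\ll(RH)^{\frac12}.
\]
These estimates prove \eqref{step1}.

\emph{Step 2.} Let $M$ be a large constant. Fix a smooth, compactly supported function $\varphi\ge0$ of $(m_1,\dots,m_r)$ that equals $1$ for $|\bfm|\le M+1$. Write $\varphi_{jk}=\partial^2\varphi/\partial m_j\partial m_k$ and $d\bfm=dm_1\cdots dm_r$, and put
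\[
A_{jk}=\frac1\kappa\int\varphi_{jk}(\bfm)D(\bfm)\,d\bfm,\qquad A(\bn)=\sum_{j,k}A_{jk}n_jn_k .
\]
Then $A_{jk}=O(1)$. We claim that $A(\bn)\gg|\bn|^2$ for $\bn\in\Omega$.

Put $\bn'=\bn/|\bn|$, so that $D(\bn')\gg\kappa$ by \eqref{insector}. For $\bfm$ orthogonal to $\bn'$ in our coordinates, the function $p(x)=D(\bfm+x\bn')$ is convex, so $p''$ is a positive measure. If $|\bfm|\le1$, then $p(x)=|x|D(\bn')+O(\kappa)$. For $M$ large enough this gives $p(\pm M)-p(0)\ge MD(\bn')/2$, so $p''$ has mass at least $D(\bn')$ on $[-M,M]$. Integrating by parts along the lines parallel to $\bn'$ yields $\kappa A(\bn')\gg D(\bn')\gg\kappa$, which proves the claim.

\emph{Step 3.} For $f$ as in Step 1, put
\[
f_{jk}=\sum_{\bn\in\Omega}\frac{n_jn_k}{A(\bn)}\widehat f(\bn)e^{i\bn\cdot\bth},\qquad\text{so that}\qquad f=\sum_{j,k}A_{jk}f_{jk}.
\]
By \eqref{insector} and Step 2, the multiplier $n_jn_k/A(\bn)$ agrees on $\Omega$ with the value at $x=\bn/R$ of $x_jx_k\,\eta_1(x)\,\eta_2(A(x))$. Here $\eta_1$ is a fixed cutoff function, and $\eta_2$ is a fixed smooth function with $\eta_2(t)=1/t$ for $t$ larger than a small constant. This function of $x$ has uniformly bounded support and derivatives. So $\|f_{jk}\|_\infty\ll1$ by \eqref{mult}.

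By Lemma \ref{shear}, $c_\bn$ is constant on the lines parallel to $\bn$. Its integral against $\sum_{j,k}n_jn_k\varphi_{jk}$ therefore vanishes. It follows that $\sum_{j,k}\int\varphi_{jk}(\bfm)\Phi_{\bfm,\tau}(f_{jk})\,d\bfm=0$, and hence
\[
\kappa\,\nu_{T,\tau}(f)=\sum_{j,k}\int\varphi_{jk}(\bfm)\,\big(D(\bfm)\nu_{T,\tau}-\Phi_{\bfm,\tau}\big)(f_{jk})\,d\bfm .
\]
To conclude, take the supremum over $f$ and the mean over $\tau$, and apply \eqref{step1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
With $\Lambda$ as above, define an injection $\iota:\Lambda\to\Z^r$ by $\iota(\sum_jk_j\bb_j)=(k_jw_j)_j$. Put $\Lambda'=\{\bn\in\Lambda:D(\iota(\bn))=0\}$. Since $D\ne0$, this is a subgroup of rank less than $r$.

Let $f$ have frequencies in $B(R)\cap(\Lambda\setminus\Lambda')$, and put $f^\sharp=\sum_\bn\widehat f(\bn)e^{i\,\iota(\bn)\cdot\bth}$. The functions $f$ and $f^\sharp$ are pull-backs of the same function on $\T^r$ by surjective maps, so $\|f^\sharp\|_\infty=\|f\|_\infty$. By \eqref{reduced}, $f^\sharp$ has frequencies in $\Omega(CR)$ for a constant $C\ge1$.

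Let $s\in T$, and let $\tau$ run over the embeddings of $E$ extending $\sigma$. Then the distribution of $(\tau s_j^{w_j})_j$ is the image of $\mu_{S_\sigma}$ under $(\chi^{\bb_j})_j$. Hence $\nu_\sigma(f)$ is the mean of $\nu_{T,\tau}(f^\sharp)$ over these $\tau$. Lemma \ref{sectors} and Proposition \ref{sector} now give
\begin{equation}\label{onestep}
\E_\sigma\|\nu_\sigma\|_{B(R)\cap(\Lambda\setminus\Lambda')}\ll(RH)^{\frac12}\log(R+1).
\end{equation}

Starting from $\Lambda_0=\Z^N$ and setting $\Lambda_{i+1}=\Lambda_i'$, we reach $\{0\}$ in at most $N$ steps. Let $f$ have frequencies in $B(R)$, and let $f_i$ be its part with frequencies in $\Lambda_i$. Then $f_i$ is the average of the translates of $f$ by the annihilator of $\Lambda_i$, so $\|f_i\|_\infty\le\|f\|_\infty$. We conclude by applying \eqref{onestep} to each term of $f=\sum_i(f_i-f_{i+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
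Let $F$ be as in the definition of $W_\gamma$, and let $F_0$ be its restriction to $\T^N$. We may assume that $\lambda(F)=0$. Convolution with Jackson kernels gives trigonometric polynomials $p_k$, $k\ge0$, with frequencies in $B(2^k)$ and $\|F_0-p_k\|_\infty\ll2^{-k\gamma}$. Put $p_{-1}=0$. Writing $F_0=\sum_{k\ge0}(p_k-p_{k-1})$, we get
\[
|\mu_{S_\sigma}(F)|\le\mu_{S_\sigma}(\|\bu\|^\gamma)+|\nu_\sigma(F_0)|\ll\mu_{S_\sigma}(\|\bu\|^\gamma)+\sum_{k\ge0}2^{-k\gamma}\|\nu_\sigma\|_{B(2^k)} .
\]
The last expression does not depend on $F$. Since $\h(\alpha^{-1})=\h(\alpha)$, we have $\E_\sigma\mu_{S_\sigma}(\|\bu\|)\le2h$. By concavity, Theorem \ref{key} and the hypothesis $h\le1$,
\[
W_\gamma(\bxi,K)\ll h^\gamma+H^{\frac12}\sum_{k\ge0}(k+1)2^{-k(\gamma-\frac12)}\ll\frac{H^{1/2}}{(2\gamma-1)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{corQ}]
Apply Theorem \ref{main} with $K=\Q$ and $\gamma=1$. Part (1) follows from $\D^{1/N}\le\Delta_\Q\le\D$, part (2) is immediate, and part (3) follows from Lemma \ref{compare}.
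\end{proof}

\appendix

\section{Complete intersections containing an orbit}\label{appCI}

Here we prove Proposition \ref{CI}. Converses of B\'ezout's inequality of this kind are due to Chardin and Philippon \cite{CP} and to Walsh \cite{Wal}. We give a direct proof of the invariant and transversal version that we need. Part (2) of the next lemma is a special case of the lower bound for Hilbert functions in \cite{CP}.

\begin{lemma}\label{hilbert}
Let $0\le i<r$ and $k=r-i$. Let $G_1,\dots,G_i\in I_d$ have independent differentials at every point of $\Sigma$. Let $Y$ be the union of the components of $\{G_1=\dots=G_i=0\}\subset\bQ^r$ that meet $\Sigma$.
\begin{enumerate}
\item We have $\Hi_\Sigma(L)\le(L+1)^k\deg Y$. If some $G\in I_L$ vanishes on $Y$ to the same finite order $e$ at every point of $\Sigma$, then $e\,\Hi_\Sigma(L)\le(L+1)^k\deg Y$.
\item For $L\ge id$ we have $\Hi_Y(L)\ge\binom{L-id+k}k\deg Y$.
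\end{enumerate}
\end{lemma}

\begin{proof}
The variety $Y$ has pure dimension $k$ and is smooth at the points of $\Sigma$.

(1) Choose $\Sigma'\subset\Sigma$ of cardinality $\Hi_\Sigma(L)$ on which every function is the restriction of an element of $\mathcal P_L$. For $s\in\Sigma'$, let $\ell_s\in\mathcal P_L$ restrict to the indicator function of $s$. The polynomials $(y_j-s_j)\ell_s$ vanish on $\Sigma'$, and their differentials span the cotangent space at $s$.

So $k$ general linear combinations of all these polynomials have isolated zeros on $Y$ at the points of $\Sigma'$. B\'ezout's inequality gives the first bound. Similarly, $k-1$ general combinations cut out on $Y$, near each $s\in\Sigma'$, a smooth curve with a general tangent direction. On this curve $G$ vanishes at $s$ to order exactly $e$. The components through $\Sigma'$ have total degree at most $(L+1)^{k-1}\deg Y$, and intersecting them with $G=0$ gives the second bound.

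(2) Choose general linear coordinates $(t,x)\in\bQ^k\times\bQ^i$ and a general $t_0$. The fibre of $Y$ over $t_0$ consists of $\deg Y$ points, and $\det(\partial G_l/\partial x_j)\ne0$ at each of them. For such a point $p$, write $G_l(t_0,x)=\sum_jA_{lj}(x)(x_j-x_j(p))$ with $\deg A_{lj}<d$, and put $B_p=\det(A_{lj})$. Then $\deg B_p\le id$, $B_p(p)\ne0$, and $B_p$ vanishes at the other points of the fibre.

By continuity, the $B_p$ are linearly independent on all nearby complex fibres. They are therefore linearly independent over $\bQ[t]$ as functions on $Y$. Multiplying them by the monomials in $t$ of degree at most $L-id$ gives the bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CI}]
Put $\delta_0=1$. By induction on $i$, we construct integers $\delta_1\le\dots\le\delta_i$ and invariant polynomials $G_l\in I_{\delta_l}$, $l\le i$, with independent differentials on $\Sigma$, such that
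\begin{equation}\label{induction}
\Hi_\Sigma(\delta_i)\gg\delta_1\cdots\delta_i\,\delta_i^{\,r-i}.
\end{equation}
The case $i=0$ is trivial, and the case $i=r$ gives the proposition.

Assume that \eqref{induction} holds for some $i<r$, and let $Y$ and $k$ be as in Lemma \ref{hilbert}. Part (1) of that lemma and B\'ezout's inequality give $\deg Y\asymp\delta_1\cdots\delta_i$. Let $L$ be the least integer greater than $2r\delta_i$ such that some element of $I_L$ does not vanish identically on $Y$. Then
\begin{equation}\label{atL}
\Hi_\Sigma(L)\gg\delta_1\cdots\delta_i\,L^k .
\end{equation}
Indeed, if $L=2r\delta_i+1$ this follows from \eqref{induction}. Otherwise $\Hi_\Sigma(L-1)=\Hi_Y(L-1)$, and it follows from Lemma \ref{hilbert}(2).

The space $I_L$ is stable under $\Gamma$. Decomposing it under the action of the roots of unity and using Galois descent, we see that it is spanned by products of monomials with invariant elements of $I_L$. So some invariant $G\in I_L$ does not vanish identically on $Y$. The group $\Gamma$ acts transitively on $\Sigma$, and hence on the components of $Y$. Thus $G$ vanishes on $Y$ to the same finite order $e\ge1$ at all points of $\Sigma$. By Lemma \ref{hilbert}(1) and \eqref{atL}, we have $e\ll1$.

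For $J\subset\{1,\dots,r\}$ of cardinality $i+1$, let $V_J(P)$ be the Jacobian determinant of $G_1,\dots,G_i,P$ with respect to the operators $y_j\partial/\partial y_j$, $j\in J$. The derivations $V_J$ preserve invariant polynomials, annihilate $G_1,\dots,G_i$, and raise degrees by at most $i\delta_i\le L$. They also span the tangent space of $Y$ at any given $s\in\Sigma$.

Applying $e-1$ suitable derivations $V_J$ to $G$, we obtain an invariant polynomial $G_{i+1}$ of degree at most $eL$ that vanishes on $Y$ to order exactly one at $s$. By invariance the same holds at every point of $\Sigma$. Put $\delta_{i+1}=eL$. Since $e\ll1$, \eqref{atL} gives \eqref{induction} for $i+1$.
\end{proof}

\section{Sharpness of the bound}\label{appsharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
Parts (1)--(3) reduce to the case $N=1$, as follows. Given $\alpha\in\bQ^\times$ of degree $d$ over $K$, put $\bxi=(\alpha,\zeta_2,\dots,\zeta_N)$. Here the $\zeta_j$ are roots of unity of distinct prime orders $p_j>d^N$, with each $p_j$ unramified in $K(\alpha)$. If $n_j\ne0$ for some $j\ge2$, then $\|\bn\|[K(\chi^\bn(\bxi)):K]\ge p_j-1\ge d^N$. Hence $\Delta_K(\bxi)=d$. Also $\h(\bxi)=\h(\alpha)$ and $W_\gamma(\bxi,K)\ge W_\gamma(\alpha,K)$.

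(1) Let $0<t\le\frac14$, and enlarge $d_0$ so that $\log(d_0+1)/d_0\le t^2$. By Northcott's theorem, the algebraic numbers of degree at most $2d_0$ and height at most $1$ generate a number field. Choose a real quadratic field $K$ not contained in it, with embeddings $\sigma_\pm$.

The function $b=e^{-|u|}\cos\theta$ is $1$-Lipschitz, and $dd^cb=-2\cos\theta\,\lambda$. Apply Theorem \ref{HS} on $\mathbb P^1_K$ with $\pi=z$ and $g_{\sigma_\pm}=\pm tb$. Then $a=-t^2/2$, and we take $\epsilon=t^2/2$. We obtain a nonzero $P\in\mathcal O_K[z]$ of degree at most $\ell$ such that
\[
R_\pm:=\ell(\pm t\cos\theta+t^2)-\log|\sigma_\pm P|\ge0\qquad\text{on the unit circle}.
\]
Let $\alpha$ run over the roots of $P$, with multiplicity. Jensen's formula and Gauss's lemma give $\sum_\alpha\h(\alpha)\le\E_\sigma\lambda(\log|\sigma P|)$, that is,
\[
\sum_\alpha\h(\alpha)+\tfrac12\lambda(R_++R_-)\le\ell t^2 .
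\]
Put $e(\alpha)=\frac12(\mu_{S_-}(b)-\mu_{S_+}(b))$, where $S_\pm$ is the set of images of $\alpha$ under the extensions of $\sigma_\pm$. Since $\int2\cos\theta\log|e^{i\theta}-z|\,d\lambda=-b(z)$, we get
\[
\sum_\alpha e(\alpha)=\int\cos\theta\,\log\Big|\frac{\sigma_+P}{\sigma_-P}\Big|\,d\lambda\ge\ell t-2\ell t^2\ge\frac{\ell t}2\ge\sum_\alpha\Big(\frac t4+\frac{\h(\alpha)}{4t}\Big).
\]
So some root $\alpha$, necessarily nonzero, satisfies
\[
W_1(\alpha,K)\ge e(\alpha)\ge\frac t4+\frac{\h(\alpha)}{4t}.
\]
As $e(\alpha)\le1$, we have $\h(\alpha)\le1$. If $[K(\alpha):K]\le d_0$, then $K\not\subset\Q(\alpha)$ by the choice of $K$. This would give $S_+=S_-$ and $e(\alpha)=0$. Hence $[K(\alpha):K]>d_0$.

Theorem \ref{main} now yields $\h(\alpha)/(4t)\le C_1(\h(\alpha)+t^2)^{1/2}$. Therefore $\h(\alpha)\le Ct^2$ for an absolute constant $C\ge16$. It remains to take $t=(\varepsilon/C)^{1/2}$.

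(2) Let $p\equiv1\pmod d$ be a large prime and $\zeta$ a primitive $p$-th root of unity. Let $G\subset\mathbb F_p^\times$ be the subgroup of order $d$, and let $K\subset\Q(\zeta)$ be its fixed field. Testing against translates of $\cos\theta$ shows that $W_1(\zeta,K)$ is at least the mean over $a\in\mathbb F_p^\times$ of $|\eta_a|/d$, where $\eta_a=\sum_{g\in G}e^{2\pi iag/p}$.

Among the complex $d$-th roots of unity, the equation $g_1+g_2=g_3+g_4$ forces $\{g_1,g_2\}=\{g_3,g_4\}$, because $d$ is odd. For $p$ large the same is true in $G$. By orthogonality, the mean of $|\eta_a|^2$ is then at least $d/2$, and the mean of $|\eta_a|^4$ is at most $3d^2$. By H\"older's inequality, the mean of $|\eta_a|$ is at least $\sqrt{d/24}$.

(3) Apply Lemma \ref{lower} to roots of unity of large degree.

(4) Take $p>d^N$, $\zeta$ and $K$ as in (2), and put $\bxi=(\zeta,\zeta^d,\dots,\zeta^{d^{N-1}})$. If $0<\|\bn\|<d$, then $\chi^\bn(\bxi)$ is a primitive $p$-th root of unity. So $\D_K(\bxi)=d$ and $\h(\bxi)=0$. On the other hand $\Delta_K(\bxi)\le d^{1/N}$, and Lemma \ref{lower} gives $W_1(\bxi,K)\ge\frac12d^{-1/N}$. For $N\ge3$ this is not $O((\log(d+1)/d)^{1/2})$.
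\end{proof}

\end{document}
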